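# The lower algebraic K-theory of $B_4(S^2)$ via the octahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guaschi, Juan-Pineda and Millán-López on the lower algebraic K-theory of the four-string braid group of the sphere. The group acts by rotations on an octahedron. Euler's formula for this action reduces the exponent bound for all the Nil groups, twisted or not, to the untwisted Nil groups of $C_2$ and $C_4$.

## 1. Introduction

Write $\mathrm{Wh}_1(\Gamma)=\mathrm{Wh}(\Gamma)$, $\mathrm{Wh}_0(\Gamma)=\widetilde K_0(\mathbb Z\Gamma)$, and $\mathrm{Wh}_n(\Gamma)=K_n(\mathbb Z\Gamma)$ for $n<0$. Let $C_m$ be the cyclic group of order $m$, and let $M^{(\infty)}$ be a countably infinite direct sum of copies of $M$.

**Theorem** ([GJM, Theorem 1]). *For $G=B_4(S^2)$,*
$$\mathrm{Wh}(G)\cong\mathbb Z\oplus \mathrm{Nil}_1,\qquad \widetilde K_0(\mathbb ZG)\cong\mathbb Z/2\oplus\mathrm{Nil}_0,\qquad K_{-1}(\mathbb ZG)\cong\mathbb Z/2\oplus\mathbb Z,$$
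*and $K_n(\mathbb ZG)=0$ for $n\le-2$. Each of $\mathrm{Nil}_0$ and $\mathrm{Nil}_1$ is isomorphic to $(\mathbb Z/2)^{(\infty)}$, $(\mathbb Z/4)^{(\infty)}$ or $(\mathbb Z/2\oplus\mathbb Z/4)^{(\infty)}$.*

**Previous work.** The only proof I know of is that of [GJM]. It starts from the Gonçalves–Guaschi classifications of the finite and virtually cyclic subgroups of sphere braid groups. It then determines the maximal virtually cyclic subgroups of $G$ and counts their conjugacy classes. Finally, it treats the groups $NK_n(\mathbb ZQ_8,\alpha)$ by three separate arguments, according to the order of $\alpha$. These use birelative $K_1$ of quaternion orders, $NK_2(\mathbb F_2[C_2\times C_2])$ and its twisted version, and hyperelementary induction.

Recently Chinburg, Pappas and Taylor [CPT] proved that the Nil groups of every finite group have finite exponent. In the untwisted case they reduce to cyclic groups by Artin induction. In the twisted case they give no explicit bound.

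**What is new.** The statement is unchanged, but the proof is much shorter.

* One argument (Proposition 3) shows that $4\cdot NK_n(\mathbb ZQ_8,\alpha)=0$ for $n=0,1$ and all the twists at once. It replaces the three arguments above. The method is Swan's induction technique, and the new point is to apply it to the chain complex of the octahedron.
* No classification of subgroups of braid groups and no count of conjugacy classes is needed. The group theory is derived directly from the presentation of $G$.
* The proof avoids an intermediate assertion of [GJM] that is incorrect (see the final remark).

No result of [GJM] is assumed. The general theorems quoted in the next section also underlie the proof given there.

## 2. Quoted results

We use textbook K-theory [M, W2]: additivity, the Bass–Heller–Swan formula, the vanishing of $NK_*$ for regular rings, Milnor's Mayer–Vietoris sequence, and Dennis–Stein symbols.

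For a group $\Gamma$, put $H_n(\Gamma)=H_n^\Gamma(\underline E\Gamma;\mathbf K_{\mathbb Z})$. Let $N_n(\Gamma)$ be the cokernel of the assembly map $H_n(\Gamma)\to K_n(\mathbb Z\Gamma)$. Free modules and trivial units lie in the image of this map, so $N_n(\Gamma)$ is a quotient of $\mathrm{Wh}_n(\Gamma)$.

**(A) Hyperbolic groups** [LR, Theorem 1.4]. If $\Gamma$ is hyperbolic, the assembly map is split injective and $N_n(\Gamma)\cong\bigoplus_W N_n(W)$. Here $W$ runs over the conjugacy classes of maximal infinite virtually cyclic subgroups. Every element of infinite order lies in such a subgroup. (The decomposition rests on work of Bartels–Lück–Reich and Juan-Pineda–Leary.)

**(B) Virtually cyclic groups** [DQR, Lemma 3.1 and Theorem 1.5]. Let $F$ be a finite normal subgroup of $W$, with $W/F$ infinite cyclic or infinite dihedral. Write the preimage of the maximal infinite cyclic subgroup of $W/F$ as $W^+=F\rtimes_\alpha\mathbb Z$. Then
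$$N_n(W)\cong\begin{cases}NK_n(\mathbb ZF,\alpha)\oplus NK_n(\mathbb ZF,\alpha^{-1})&\text{if }W=W^+,\\ NK_n(\mathbb ZF,\alpha)&\text{otherwise.}\end{cases}$$
These groups vanish for $n<0$ [FJ, Theorem 2.1].

**(C) Structure of Nil groups** [LPW, Theorem C]. Let $R$ be a countable ring and $\alpha$ an automorphism of finite order. If $NK_n(R,\alpha)$ has finite exponent, it is isomorphic to $M^{(\infty)}$ for some finite abelian group $M$.

**(D) Finite groups.** Let $F$ be finite, and let $r_k$ be the number of simple $kF$-modules over a field $k$. By theorems of Bass and Wall, $\mathrm{Wh}(F)\cong\mathbb Z^{r_{\mathbb R}-r_{\mathbb Q}}\oplus SK_1(\mathbb ZF)$; see [O]. By Carter [C], $K_n(\mathbb ZF)=0$ for $n\le-2$, and
$$K_{-1}(\mathbb ZF)\cong\mathbb Z^r\oplus(\mathbb Z/2)^s,\qquad r=1-r_{\mathbb Q}+\sum_{p\,\mid\,|F|}(r_{\mathbb Q_p}-r_{\mathbb F_p}).$$
Here $s$ counts the simple factors of $\mathbb QF$ that have even Schur index but odd local index at every prime dividing $|F|$.

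**(E) Known values.** Let $T^*$ be the binary tetrahedral group.

* For $F=Q_8,Q_{16},T^*$, we have $SK_1(\mathbb ZF)=0$ [O, Theorem 14.2 and Example 14.4] and $\widetilde K_0(\mathbb ZF)\cong\mathbb Z/2$ [S, Theorems III and IV].
* For $F=C_2,C_4$, we have $\mathrm{Wh}_n(F)=0$ for all $n\le1$; see [O], [CR, §50] and (D).
* $NK_n(\mathbb Z[C_2\times C_2])\ne0$ for $n=0,1$ [W1, Theorem 1.3].

## 3. The group

By Fadell and Van Buskirk [FV], $G$ has generators $\sigma_1,\sigma_2,\sigma_3$ and relations
$$\sigma_1\sigma_3=\sigma_3\sigma_1,\qquad \sigma_m\sigma_{m+1}\sigma_m=\sigma_{m+1}\sigma_m\sigma_{m+1}\ \ (m=1,2),\qquad \sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1=1.$$
Perpendicular imaginary unit quaternions $u,v$ satisfy $(1+u)v(1+u)=2v$, and hence $(1+u)(1+v)(1+u)=2(u+v)$. It follows that
$$\rho(\sigma_1)=\frac{1+i}{\sqrt2},\qquad\rho(\sigma_2)=\frac{1+j}{\sqrt2},\qquad\rho(\sigma_3)=\frac{1-i}{\sqrt2}$$
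defines a homomorphism $\rho$ from $G$ to the unit quaternions.

In the next lemma, the normal subgroup is due to Gonçalves and Guaschi and the amalgam to [GJM]. Our proof uses the classical conjugation formulas in Artin's group $B_4$ (Gassner, Gorin–Lin), which we rederive.

**Lemma 1.** *The group $G$ has a normal subgroup $Q$ that $\rho$ maps isomorphically onto $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. The quotient $G/Q$ is $C_2*C_3$, with factors generated by $x=\sigma_1\sigma_2\sigma_1$ and $y=\sigma_1\sigma_2$. Moreover, $G\cong Q_{16}*_{Q}T^*$.*

*Proof.* Let $c_m(g)=\sigma_mg\sigma_m^{-1}$. Put $a=\sigma_1\sigma_3^{-1}$, $b=c_2(a)$ and $Q=\langle a,b\rangle$. Both $c_1$ and $c_3$ fix $a$, and
$$c_1(b)=\sigma_2\sigma_1(\sigma_2\sigma_3^{-1}\sigma_2^{-1})\sigma_1^{-1}=\sigma_2\sigma_1(\sigma_3^{-1}\sigma_2^{-1}\sigma_3)\sigma_1^{-1}=ba^{-1}.$$
Since $\sigma_3=a^{-1}\sigma_1$, we get $c_3(b)=a^{-1}b$. Evaluating $c_1c_2c_1=c_2c_1c_2$ at $a$ gives $c_2(b)=ba^{-1}b$. So each $c_m$ maps $Q$ onto $Q$, and $Q$ is the normal closure of $a$.

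The last relation of $G$ gives
$$a=c_2c_3^2c_2(a)=c_2(a^{-2}b)=b^{-1}a^{-1}b.$$
Thus conjugation by $b$ inverts $a$. Applying $c_2$ shows that $ba^{-1}b$ inverts $b$, so $a$ inverts $b$. Hence $a^2=abab=b^2$, and $Q$ is a quotient of $Q_8$. Since $\rho(a)=i$ and $\rho(b)=-k$, the map $\rho\colon Q\to Q_8$ is an isomorphism.

Setting $\sigma_3=\sigma_1$ in the presentation gives $G/Q=\langle x,y\mid x^2=y^3=1\rangle$. Therefore $G=\langle Q,x\rangle*_Q\langle Q,y\rangle$, with factors of orders $16$ and $24$. Now $\rho(x)=(i+j)/\sqrt2$ and $\rho(y)=(1+i+j+k)/2$. Together with $Q_8$, these generate $Q_{16}$ and $T^*$ respectively. Comparing orders identifies the two factors. ∎

In particular, $G$ is virtually free and therefore hyperbolic.

## 4. The Nil groups

Throughout this section, $n\in\{0,1\}$. Part (a) of the next lemma is contained in [W1], and the argument for (b) follows [GJM].

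**Lemma 2.** (a) *$NK_n(\mathbb ZC_2)=0$ and $2\cdot NK_n(\mathbb ZC_4)=0$.* (b) *$NK_n(\mathbb ZQ_8)\neq0$.*

*Proof.* Let $F$ be $C_2$, $C_4$ or $Q_8$. Let $z$ be its element of order $2$, and put $\bar F=F/\langle z\rangle$. The ring $\mathbb ZF$ is the pullback of the two surjections $\mathbb Z\bar F\to\mathbb F_2\bar F\leftarrow\mathbb ZF/(1+z)$. By [M, Theorems 3.3 and 6.4], there is an exact sequence
$$NK_{n+1}(\mathbb F_2\bar F)\to NK_n(\mathbb ZF)\to NK_n(\mathbb Z\bar F)\oplus NK_n\bigl(\mathbb ZF/(1+z)\bigr)\to NK_n(\mathbb F_2\bar F).$$

(a) For $F=C_2$, the other three rings are regular, so $NK_n(\mathbb ZC_2)=0$. For $F=C_4$, the ring $\mathbb ZF/(1+z)=\mathbb Z[i]$ is regular. Hence $NK_n(\mathbb ZC_4)$ is a quotient of $NK_{n+1}(\mathbb F_2C_2)$.

Write $\mathbb F_2C_2=\mathbb F_2[\varepsilon]$ with $\varepsilon^2=0$, and put $R=\mathbb F_2[\varepsilon][t]$. Since $\mathbb F_2$ is regular, $NK_{n+1}(\mathbb F_2C_2)$ lies in the kernel of $K_{n+1}(R)\to K_{n+1}(R/\varepsilon R)$. For $n=0$ this kernel is $1+\varepsilon R$, which has exponent $2$. For $n=1$ it is generated by the Dennis–Stein symbols $\langle f,g\rangle$ with $f\in R$ and $g\in\varepsilon R$ [W2, III.5.11]. These satisfy
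$$\langle f,g\rangle^2=\langle f,\,2g-fg^2\rangle=\langle f,0\rangle=1.$$

(b) For $F=Q_8$ we have $\bar F=C_2\times C_2$. We claim that $NK_n(\mathbb Z\bar F)\to NK_n(\mathbb F_2\bar F)$ is zero. The commutative ring $\mathbb F_2\bar F[t]$ is a nilpotent extension of $\mathbb F_2[t]$. So its $K_0$ is detected by rank, and its $K_1$ by the determinant. Elements of $NK_0(\mathbb Z\bar F)$ have rank $0$. Elements of $NK_1(\mathbb Z\bar F)$ have determinant $1$, because $\mathbb Z\bar F$ is reduced and so all units of $\mathbb Z\bar F[t]$ are constant. This proves the claim.

By exactness, $NK_n(\mathbb ZQ_8)$ maps onto $NK_n(\mathbb Z\bar F)$, which is nonzero by (E). ∎

The next proposition is the main step.

**Proposition 3.** *Let $\Gamma=Q\rtimes_\alpha\mathbb Z$ be the subgroup of $G$ generated by $Q$ and an element of infinite order. Then $4\cdot\mathrm{Wh}_n(\Gamma)=0$. Consequently $4\cdot NK_n(\mathbb ZQ,\alpha^{\pm1})=0$.*

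*Proof.* Through $\rho$, the group $\Gamma$ acts on the imaginary quaternions by conjugation. It acts by rotations, and it normalises $Q$, so it preserves the octahedron with vertices $\pm i,\pm j,\pm k$.

*Stabilisers.* Let $\Gamma_e$ be the stabiliser of a vertex, edge or face $e$. It has finite index in $\Gamma$, so $\Gamma_e/(\Gamma_e\cap Q)\cong\mathbb Z$. Identify $Q$ with $Q_8$.

* If $e$ is a vertex $u$, then $\Gamma_e$ is the centraliser of $u$, and $\Gamma_e\cap Q=\langle u\rangle$.
* The elements of $Q\setminus\{\pm1\}$ act as half-turns about the coordinate axes, which preserve no edge or face. So if $e$ is an edge or face, then $\Gamma_e\cap Q=\{\pm1\}$.

In both cases $\Gamma_e\cap Q$ is central in $\Gamma_e$. Hence $\Gamma_e\cong C\times\mathbb Z$, with $C=C_4$ or $C_2$. The Bass–Heller–Swan formula reads
$$\mathrm{Wh}_n(C\times\mathbb Z)\cong\mathrm{Wh}_n(C)\oplus\mathrm{Wh}_{n-1}(C)\oplus NK_n(\mathbb ZC)^2.$$
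By (E) and Lemma 2(a), it follows that $2\cdot\mathrm{Wh}_n(\Gamma_e)=0$.

*Euler's formula.* The cellular chains of the surface of the octahedron form an exact sequence of $\mathbb Z\Gamma$-modules
$$0\to\mathbb Z\to L_2\to L_1\to L_0\to\mathbb Z\to0.$$
Both end terms are trivial modules, because rotations preserve orientation. Each $L_d$ is the direct sum of the modules $\mathrm{Ind}_{\Gamma_e}^\Gamma\mathbb Z_e$, where $e$ runs over orbit representatives of $d$-cells and $\mathbb Z_e$ is the orientation character of $e$.

Let $L$ be a $\mathbb Z\Gamma$-module that is free of finite rank over $\mathbb Z$. Then $P\mapsto L\otimes_{\mathbb Z}P$, with the diagonal action, is an exact endofunctor of the category of finitely generated projective $\mathbb Z\Gamma$-modules. There are natural isomorphisms
$$(\mathrm{Ind}_{\Gamma_e}^\Gamma\mathbb Z_e)\otimes P\cong\mathrm{Ind}_{\Gamma_e}^\Gamma(\mathbb Z_e\otimes\mathrm{Res}^\Gamma_{\Gamma_e}P).$$
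Additivity, applied to the exact sequence above, therefore gives
$$2\xi=\sum_e(-1)^{\dim e}\,\mathrm{Ind}_{\Gamma_e}^\Gamma\bigl(\mathbb Z_e\otimes\mathrm{Res}^\Gamma_{\Gamma_e}\xi\bigr)\qquad\text{for all }\xi\in K_n(\mathbb Z\Gamma),$$
where the sum is over orbit representatives of cells.

Now project to $\mathrm{Wh}_n(\Gamma)$. Each term on the right comes from some $\mathrm{Wh}_n(\Gamma_e)$, so it is killed by $2$. Hence $4\cdot\mathrm{Wh}_n(\Gamma)=0$. The last assertion follows from (B), since $N_n(\Gamma)$ is a quotient of $\mathrm{Wh}_n(\Gamma)$. ∎

## 5. The three finite groups

Let $\mathbb H$ be the rational quaternion algebra $(-1,-1)_{\mathbb Q}$. It ramifies exactly at $2$ and $\infty$.

**Lemma 4.** *The rational group algebras and the K-groups are as follows.*

| $F$ | $\mathbb QF$ | $\mathrm{Wh}(F)$ | $K_{-1}(\mathbb ZF)$ |
|---|---|---|---|
| $Q_8$ | $\mathbb Q^4\times\mathbb H$ | $0$ | $0$ |
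| $Q_{16}$ | $\mathbb Q^4\times M_2(\mathbb Q)\times(\mathbb H\otimes\mathbb Q(\sqrt2))$ | $\mathbb Z$ | $\mathbb Z/2$ |
| $T^*$ | $\mathbb Q\times\mathbb Q(\sqrt{-3})\times M_3(\mathbb Q)\times\mathbb H\times M_2(\mathbb Q(\sqrt{-3}))$ | $0$ | $\mathbb Z$ |

*Moreover, induction from $Q_8$ to $T^*$ is injective on $K_0$ and on $\widetilde K_0$.*

*Proof.* With $z$ the central involution, $\mathbb QF=\mathbb Q[F/\langle z\rangle]\times\mathbb QF/(1+z)$. The groups $F/\langle z\rangle$ are $C_2\times C_2$, the dihedral group of order $8$, and $A_4$, whose rational group algebras are standard. For $Q_8$ and $Q_{16}$, a dimension count shows that the second factor is the rational span of $F$ in the real quaternions. For $T^*=Q_8\rtimes C_3$, the group $C_3$ acts on $\mathbb H$ through conjugation by a unit of order $3$. So the second factor is $\mathbb H\otimes\mathbb QC_3=\mathbb H\times M_2(\mathbb Q(\sqrt{-3}))$.

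We now apply (D). The values of $r_{\mathbb R}-r_{\mathbb Q}$ are $0,1,0$. With (E), this gives the Whitehead groups.

The only factors of even index are $\mathbb H$ and $\mathbb H\otimes\mathbb Q(\sqrt2)$. The first has local index $2$ at the prime $2$. The second splits at the prime above $2$, because $\mathbb Q_2(\sqrt2)/\mathbb Q_2$ is quadratic. So $s=0,1,0$.

Neither $2$ nor $3$ splits in $\mathbb Q(\sqrt2)$ or $\mathbb Q(\sqrt{-3})$, so $r_{\mathbb Q_p}=r_{\mathbb Q}$ for $p=2,3$. For the two $2$-groups, $r_{\mathbb F_2}=1$ and hence $r=0$. For $T^*$ we have $r_{\mathbb F_2}=2$, as for its quotient $C_3$. Also $r_{\mathbb F_3}=3$, since there are three $3$-regular classes, of distinct orders $1,2,4$. Thus $r=1-5+(5-2)+(5-3)=1$.

Finally, $Q_8$ is normal of index $3$ in $T^*$. So on $K_0(\mathbb ZQ_8)\cong\mathbb Z\oplus\mathbb Z/2$, the map $\mathrm{Res}\circ\mathrm{Ind}$ is a sum of three maps induced by automorphisms of $Q_8$. Each of these fixes $[\mathbb ZQ_8]$ and the unique element of order $2$. Thus $\mathrm{Res}\circ\mathrm{Ind}$ is multiplication by $3$, which is injective on both $K_0$ and $\widetilde K_0$. ∎

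## 6. Proof of the theorem

Put $\mathrm{Nil}_n=N_n(G)$. By (A), $K_n(\mathbb ZG)\cong H_n(G)\oplus\mathrm{Nil}_n$.

**The first summand.** The Bass–Serre tree of $G=Q_{16}*_QT^*$ is a model for $\underline EG$. It gives an exact sequence
$$K_n(\mathbb ZQ)\xrightarrow{\iota_n}K_n(\mathbb ZQ_{16})\oplus K_n(\mathbb ZT^*)\to H_n(G)\to\ker\iota_{n-1}\to0.$$
By Lemma 4 and (D), $\ker\iota_{n-1}=0$ for $n\le1$, so $H_n(G)=\operatorname{coker}\iota_n$. The classes of free modules and trivial units for $G$ are generated by those of the two factors. Dividing them out gives, for $n\le 1$,
$$\mathrm{Wh}_n(G)\cong\operatorname{coker}\bigl(\mathrm{Wh}_n(Q)\to\mathrm{Wh}_n(Q_{16})\oplus\mathrm{Wh}_n(T^*)\bigr)\oplus\mathrm{Nil}_n.$$
By Lemma 4, (D) and (E), this cokernel is:

* $\mathbb Z$ for $n=1$;
* $\mathbb Z/2$ for $n=0$, since the map is an injection $\mathbb Z/2\to(\mathbb Z/2)^2$;
* $\mathbb Z/2\oplus\mathbb Z$ for $n=-1$;
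* $0$ for $n\le-2$.

**The second summand.** Let $W$ be a maximal infinite virtually cyclic subgroup of $G$. Since $WQ$ is also virtually cyclic, $W$ contains $Q$. By the Kurosh subgroup theorem, $W/Q\le C_2*C_3$ is a free product of cyclic groups. Being infinite and virtually cyclic, it is $\mathbb Z$ or $C_2*C_2$. So (B) applies with $F=Q$.

It follows from (A) and (B) that $\mathrm{Nil}_n=0$ for $n<0$. For $n=0,1$, the group $\mathrm{Nil}_n$ is a countable direct sum of groups $NK_n(\mathbb ZQ,\alpha)$. By Proposition 3 and (C), each of these has the form $M^{(\infty)}$ with $M$ finite and $4M=0$. So $\mathrm{Nil}_n$ is a direct sum of copies of $\mathbb Z/2$ and $\mathbb Z/4$, each occurring either not at all or countably infinitely often.

It remains to show that $\mathrm{Nil}_n\ne0$ for $n=0,1$. Take $w=\sigma_1^2\sigma_2^{-2}$. In $G/Q$ we have $\sigma_1=y^{-1}x$ and $\sigma_2^{-1}=yx$, so the image of $w$ is
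$$y^{-1}x\,y^{-1}x\,yx\,yx.$$
This word is cyclically reduced and is not a repetition of a shorter word. It therefore has infinite order and is not a proper power in $C_2*C_3$. So a maximal virtually cyclic subgroup $W$ containing $w$ has $W^+=\langle Q,w\rangle$.

Since $\rho(w)=-k\in Q_8$, the element $w$ acts on $Q$ by an inner automorphism, and $W^+\cong Q\times\mathbb Z$. By (A) and (B), $NK_n(\mathbb ZQ)$ is a summand of $\mathrm{Nil}_n$. It is nonzero by Lemma 2(b). ∎

**Remark** (not used above). Section 4.3 of [GJM], in the version dated 29 June 2018, uses the assertion that $NK_1(\Lambda)=0$ for the Lipschitz order $\Lambda=\mathbb Z[i,j,k]$. This group is in fact nonzero.

Put $\pi=1+i$ and $\omega=(-1+i+j+k)/2$, and let $S=\Lambda+\mathbb Z\omega$ be the Hurwitz order. The ring $\Lambda/2S$ is commutative, and in it $\pi\neq0=\pi^2$. So $1+\pi t$ defines a nonzero class in $NK_1(\Lambda/2S)$. In $S/2S$ we have $\pi\omega=\omega^2\pi$, which gives
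$$1+\pi t=\omega\,(1+\omega^2\pi t)\,\omega^{-1}(1+\omega^2\pi t)^{-1}.$$
The class therefore vanishes in $NK_1(S/2S)$. By the Mayer–Vietoris sequence for the common ideal $2S$ of $\Lambda$ and $S$, it lifts to a nonzero element of $NK_1(\Lambda)$. The proof above shows that the theorem itself is unaffected.
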